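\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}{Algorithm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\GEN}[1]{\left\langle #1\right\rangle}
\newcommand{\Ese}[2]{\mathcal S(#1\mid #2)}
\newcommand{\Te}[2]{\mathcal T(#1\mid #2)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
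\DeclareMathOperator{\INV}{INV}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\title[Cyclic-by-abelian groups and their invariants]{A classification of two-generated cyclic-by-abelian groups by group invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite groups, metacyclic groups, cyclic derived subgroup}
\subjclass[2020]{20D10, 20D15}

\begin{document}

\begin{abstract}
We classify the finite two-generated groups with cyclic derived subgroup by a short list of group invariants. This class contains the finite metacyclic groups and the two-generated cyclic-by-abelian groups of prime power order, which had been classified separately. The invariants are obtained from a presentation by solving linear congruences. We determine their possible values and construct a group for each value. We also give complete invariants for two classes with no bound on the number of generators, one of which contains all the finite groups whose derived subgroup is cyclic of squarefree order.
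\end{abstract}

\maketitle

\section{Introduction}

Few families of finite groups admit a complete list of isomorphism types. The metacyclic groups form one of them. After a long series of partial results, Hempel classified them by means of distinguished presentations \cite{Hem}. Garc\'ia-Bl\'azquez and del R\'io then gave a classification by invariants \cite{GR}: they attach three integers and a cyclic group of units to each finite metacyclic group, prove that these data determine the group, and describe which data occur.

A metacyclic group has two generators and a cyclic derived subgroup. As far as we know, the larger class defined by these two properties has been classified only for prime power order: by Miech and Song for odd primes \cite{Mie,Son}, by Ahmad, Magidin and Morse in class two \cite{AMM}, and by Broche, Garc\'ia-Lucas and del R\'io for all primes \cite{BGR}. These results do not settle the general case, because the Sylow subgroups and the automorphisms induced on the derived subgroup are far from determining the group (Example~\ref{ExMany}).

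In this paper we classify all the finite two-generated groups with cyclic derived subgroup (Theorems~\ref{A} and \ref{B}). We then obtain complete invariants for two classes with arbitrarily many generators (Theorems~\ref{C} and \ref{D}).

We first fix some notation. For $m\in\N=\{1,2,\dots\}$ and a prime $p$ we write
\begin{center}
\begin{tabular}{rcl}
$m_p$ &=& greatest power of $p$ dividing $m$,\\
$\U_m$ &=& group of units of $\Z/m\Z$,\\
$\Z_p$ &=& ring of $p$-adic integers,\\
$\pp$ &=& $p$ if $p$ is odd, and $4$ if $p=2$,\\
$\Ese{r}{m}$ &=& $1+r+\dots+r^{m-1}$.
\end{tabular}
\end{center}
For $r\in1+\pp\Z_p$ we use the $p$-adic logarithm to define
$$\B(r)=\frac1{\log r}-\frac1{r-1}=\frac12-\frac{r-1}{12}+\cdots,\qquad \B(1)=\frac12 .$$

Let $G$ be a finite group with $G'$ cyclic of order $m$. Define $\rho:G\to\U_m$ by $a^g=a^{\rho(g)}$ for $a\in G'$. Let $\bar G$ be the largest nilpotent quotient of $G$, and regard $\rho$ also as a map on $\bar G$. Put $\mu=|\bar G'|$ and
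\begin{equation}\label{eps}
\epsilon=\begin{cases}-1,&\text{if $4\mid m$ and $\rho(g)\equiv-1 \bmod 4$ for some $g$};\\ 1,&\text{otherwise};\end{cases}
\qquad
(k,m')=\begin{cases}(\mu,m),&\text{if }\epsilon=1;\\ (\mu/\mu_2,2m),&\text{if }\epsilon=-1.\end{cases}
\end{equation}
Suppose now that $G$ is two-generated, and let $Q=\bar G$.

\begin{definition}
A \emph{basis} of $Q$ is a list $(x,y,r_1,r_2)$, with $x,y\in Q$ and $r_1,r_2\in\N$, such that:
\begin{enumerate}
\item $Q/Q'=\GEN{xQ'}\times\GEN{yQ'}$, and the orders $n_1,n_2$ of these factors satisfy $(n_2)_p\mid n_1$ for every prime $p$ with $\epsilon^{p-1}=1$;
\item $r_1$ and $r_2$ represent $\rho(x)$ and $\rho(y)$, and if $m$ is even then $r_1\equiv\epsilon$ and $r_2\equiv1 \bmod 4$.
\end{enumerate}
\end{definition}

A basis gives a presentation
\begin{equation}\label{Pres}
Q=\GEN{x,y,c\mid c=[y,x],\ c^\mu=1,\ c^x=c^{r_1},\ c^y=c^{r_2},\ x^{n_1}=c^{t_1},\ y^{n_2}=c^{t_2}}.
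\end{equation}
The exponents $t_i$ depend on the basis in a complicated way. Our main observation is that a small correction makes this dependence linear. Define $\tau\in(\Z/k\Z)^2$ by
\begin{equation}\label{tau}
\tau_1\equiv t_1+\frac{n_1}2,\qquad \tau_2\equiv t_2+n_2\B(r_1) \pmod{k_p}\qquad\text{for every prime } p\mid k,
\end{equation}
and let
$$s=(s_1,s_2)=\left(\gcd\left(k,\tau_1,\tfrac{n_1}{n_2}\tau_2\right),\ \gcd(k,\tau_1,\tau_2)\right).$$
(The denominator of the reduced fraction $n_1/n_2$ is coprime with $k$.) Let $\Lambda$ be the ring of the integer matrices $g$ for which $g^*$ is also an integer matrix, where
$$g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad
g^*=\begin{pmatrix}\alpha&\beta^*\\ \gamma^*&\delta\end{pmatrix},\qquad
\beta^*=\frac{\beta n_1}{n_2},\quad \gamma^*=\frac{\gamma n_2}{n_1}.$$
The map $g\mapsto g^*$ is a ring homomorphism, and $\Lambda$ acts on the left on $\U_{m'}^2$ and on the right on $(\Z/k\Z)^2$ by
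$$g\cdot(u_1,u_2)=(u_1^\alpha u_2^\beta,\ u_1^\gamma u_2^\delta),\qquad
(z_1,z_2)\cdot g=(\delta z_1-\beta^*z_2,\ \alpha z_2-\gamma^*z_1).$$
We regard $r=(r_1,r_2)$ as an element of $\U_{m'}^2$. If $\epsilon=1$, we set $\theta=\sigma=(0,0)$ and
\begin{equation}\label{Delta+}
\Delta=\{g\cdot r: g\in\Lambda,\ s\cdot g=\tau\}.
\end{equation}
If $\epsilon=-1$, the prime $2$ contributes two vectors of $\F_2^2$, which we treat as columns:
\begin{equation}\label{theta}
\theta=\left(\frac{2t_1}{\mu_2},\ \frac{t_2(r_1-1)-\Ese{r_2}{n_2}}{\mu_2}\right),\qquad
w=\left(\frac{r_1^{n_1}-1}{2\mu_2},\ \frac{r_2^{n_2}-1}{2\mu_2}\right).
\end{equation}
In this case let $E$ be the set of triples $e=(g,i,j)\in\Lambda\times\Z^2$ with $\alpha,\delta$ odd and $\gamma$ even, and put
$$e\cdot r=(g\cdot r)\left((1+m)^i,(1+m)^j\right),\qquad
\theta(e)=g^*(\theta+\beta w)+\left(0,(i+j)\tfrac{n_2}2\right).$$
Then $\sigma$ is the lexicographically least value of $\theta(e)$, with $0<1$, and
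\begin{equation}\label{Delta-}
\Delta=\{e\cdot r: e=(g,i,j)\in E,\ s\cdot g=\tau,\ \theta(e)=\sigma\}.
\end{equation}
We show in Section~\ref{SecBases} that $\Delta$ is a coset of a subgroup of $\U_{m'}^2$ and that
$$\INV(G)=(m,n_1,n_2,s,\sigma,\Delta)$$
does not depend on the basis.

\begin{maintheorem}\label{A}
Let $G$ and $H$ be finite two-generated groups with cyclic derived subgroups. Then $G\cong H$ if and only if $\INV(G)=\INV(H)$.
\end{maintheorem}

To describe the values of $\INV$, take $m,n_i,s_i,r_i\in\N$ $(i=1,2)$ and $\sigma\in\F_2^2$. Let $\mu$ be the product of the $m_p$ with $r_1\equiv r_2\equiv1\bmod p$. Let $\epsilon=-1$ if $4\mid m$ and $r_1\equiv-1\bmod4$, let $\epsilon=1$ otherwise, and define $k$ and $m'$ by \eqref{eps}. We call $(m,n_1,n_2,s,\sigma,r)$ \emph{admissible} if the following conditions hold:
\begin{itemize}
\item[(a)] $r_1^{n_1}\equiv r_2^{n_2}\equiv1\bmod m'$, and $(n_2)_p\mid n_1$ whenever $\epsilon^{p-1}=1$. If $m$ is even, then $r_1\equiv\epsilon$ and $r_2\equiv1\bmod4$.
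\item[(b)] $s_2\mid s_1\mid k\mid n_1$ and $s_1(r_1-1)\equiv s_2(r_2-1)\equiv0\bmod k$. For every prime $p\mid k$ we have $(s_1n_2)_p\mid s_2n_1$ and $s_2\log r_1\equiv n_2\bmod k_p$.
\item[(c)] If $\epsilon=1$, then $\sigma=(0,0)$. If $\epsilon=-1$, then $n_2$ is even and $\sigma\le\theta(e)$ for every $e\in E$, where $\theta(e)$ is computed with $\theta=\sigma$.
\end{itemize}

\begin{maintheorem}\label{B}
The values of $\INV$ are precisely the lists $(m,n_1,n_2,s,\sigma,\Delta)$ where $(m,n_1,n_2,s,\sigma,r)$ is admissible for some $r$ and $\Delta$ is given by \eqref{Delta+} or \eqref{Delta-} with $\tau=s$ and $\theta=\sigma$.

To realize such a list, solve \eqref{tau} and, if $\epsilon=-1$, \eqref{theta} for $t_1,t_2$ with $\tau=s$ and $\theta=\sigma$, and define $Q$ by \eqref{Pres}. Then the list is $\INV(G)$ for
$$G=\GEN a\rtimes Q,\qquad |a|=m/\mu,\quad a^x=a^{r_1},\quad a^y=a^{r_2}.$$
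\end{maintheorem}

\begin{remark}
Suppose that $\epsilon=1$ and $\tau=s$, and put $N=n_1/n_2$ and $d=s_1/s_2$. The equation $s\cdot g=s$ says that $\alpha\equiv1+\gamma^*d \bmod \mu/s_2$ and $\delta\equiv1+\beta N/d\bmod\mu/s_1$. Hence
\begin{equation}\label{Explicit}
\Delta=(r_1,r_2)\GEN{(r_1^d,r_1^N),\ (r_2,r_2^{N/d}),\ (r_1^{\mu/s_2},1),\ (1,r_2^{\mu/s_1})}.
\end{equation}
\end{remark}

One would like to drop the hypothesis on the number of generators altogether. We do not achieve this, and no explicit classification of that generality is to be expected. Sergeichuk showed that classifying the $p$-groups, $p$ odd, with central cyclic derived subgroup of order $p^2$ contains the problem of classifying pairs of matrices up to simultaneous similarity (\cite{Ser}, as recalled in \cite{BLS}). We do remove the hypothesis in two situations. In both we prove that the invariants are complete, but we do not describe their range.

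Suppose first that $\bar G=Q\times A$ with $Q$ two-generated and $A$ abelian. We move the abelian Sylow subgroups of $Q$ into $A$, and compute $n_1,n_2,s,\sigma,\Delta$ from a basis of $Q$ as above. For $d\in\N$ let
$$Z_d=\{\rho(z):z\in Z(\bar G),\ z^d=1\}.$$
The elements of $Z_d$ are $1$ modulo $\mu$. If $\epsilon=-1$, we identify them with their lifts to $\U_{2m}$ which are $1$ modulo $2\mu$.

\begin{maintheorem}\label{C}
Consider the finite groups $G$ with $G'$ cyclic and $\bar G$ a direct product of a two-generated group and an abelian group. For these groups, the isomorphism type of $G/G'$ and the list
$$\left(m,\mu,\epsilon,(Z_d)_{d\mid |G|},n_1,n_2,s,\sigma,\ \Delta\,(Z_{n_1}\times Z_{n_2})\right)$$
are invariants, and they determine $G$ up to isomorphism.
\end{maintheorem}

The second situation is that of squarefree $\mu$, which stops just short of the groups in Sergeichuk's theorem. For groups of prime power order this case is known \cite{Bla}. Let $P$ be the Sylow $p$-subgroup of $\bar G$ and let $c$ be a generator of $P'$. For powers $d_1,d_2$ of $p$, $u_1,u_2\in\U_m$ and $a_1,a_2,a_3\in\F_p$, let $\mathcal N_c(d_1,d_2,u_1,u_2,a_1,a_2,a_3)$ be the number of pairs $(g_1,g_2)\in P\times P$ with
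$$\rho(g_i)=u_i,\qquad g_i^{d_i}=c^{a_i}\quad(i=1,2),\qquad [g_1,g_2]=c^{a_3}.$$
Let $\mathcal N_p(G)$ be the set formed by the at most $p-1$ functions $\mathcal N_c$.

\begin{maintheorem}\label{D}
Among the finite groups $G$ with $G'$ cyclic and $\mu$ squarefree, $G$ is determined up to isomorphism by $m$, $\mu$ and the sets $\mathcal N_p(G)$.
\end{maintheorem}

The presentation \eqref{Pres} and the plan of following its parameters under a change of basis come from \cite{Mie,BGR}. Recording the action by a set of units is the approach of \cite{GR}. The correction \eqref{tau} is suggested by the Lie ring correspondence for groups with cyclic derived subgroup (see \cite{Fin}), although we do not use that correspondence.

Section~\ref{SecPre} contains preliminary results. In Section~\ref{SecBases} we find the effect of a change of basis and deduce Theorem~\ref{Key}, on which the first three theorems rest. Section~\ref{SecForms} contains the linear algebra needed for Theorem~\ref{D}. The main results are proved in Section~\ref{SecProofs}, and Section~\ref{SecEx} gives algorithms and examples.

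\section{Notation and preliminaries}\label{SecPre}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. For $p$-adic numbers, $a\equiv b\bmod n$ means that $a-b\in n\Z_p$. We allow exponents in $\Z_p$ for elements of finite $p$-groups, and for $r\in1+\pp\Z_p$ we extend $\Ese ra$ to $a\in\Z_p$ by continuity. Let $\Te{u,v}n=\sum_{0\le i<j<n}u^iv^j$. If $G'$ is cyclic, $a\in G'$, and $g,h\in G$ act on $G'$ as the $u$-th and $v$-th power maps, then induction gives
\begin{equation}\label{Powers}
(ga)^n=g^na^{\Ese un},\qquad [h^j,g^i]=[h,g]^{\Ese ui\Ese vj},\qquad (gh)^n=g^nh^n[h,g]^{\Te{u,v}n}.
\end{equation}

\begin{lemma}\label{padic}
Let $u,v\in1+\pp\Z_p$, $a\in\Z_p$ and $n\in p\N$.
\begin{enumerate}
\item $\Ese ua\equiv a$ both modulo $u-1$ and modulo $a(u-1)/2$. In particular, $\Ese ua$ is a unit multiple of $a$.
\item $\Te{u,v}n\equiv n/2\bmod n$.
\item $\B(u)\in\frac12+\Z_p$ and $\B(u)\equiv\B(v)\bmod (u-v)/\pp$. Moreover, $\log u$ is a unit multiple of $u-1$.
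\end{enumerate}
\end{lemma}

\begin{proof}
We use that $\binom a{l+1}\in\frac a{l+1}\Z_p$, and that $\pp^{l-1}/(l+1)\in\Z_p$ for $l\ge2$. Then (1) follows from $\Ese ua=\sum_{l\ge0}\binom a{l+1}(u-1)^l$. The same expansion and the polynomial identity $(u-1)\Te{u,v}n=\Ese{uv}n-\Ese vn$ give
$$\Te{u,v}n=v\sum_{l\ge1}\binom n{l+1}\sum_{h=0}^{l-1}(uv-1)^h(v-1)^{l-1-h}\equiv v\binom n2\equiv\frac n2 \pmod n .$$
For (3), write $u=1+\pp z$ and $H=\sum_{l\ge0}(-\pp z)^l/(l+2)$. Then $L=\log u/(u-1)=1-\pp zH$ and $\B(u)-\frac12=(H-\frac12+\frac12\pp zH)/L$. Numerator and denominator are power series in $z$ whose coefficients lie in $\Z_p$ and tend to $0$, and $L\equiv1\bmod p$. So the quotient is a series of the same kind, and (3) follows.
\end{proof}

The congruences in the next lemma appear in \cite{BGR} for $p$-groups.

\begin{lemma}\label{Consistent}
If elements $x,y,c$ of a group satisfy the relations in \eqref{Pres}, then modulo $|c|$
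\begin{equation}\label{Cons}
t_1(r_1-1)\equiv t_2(r_2-1)\equiv0,\qquad \Ese{r_1}{n_1}\equiv t_1(1-r_2),\qquad \Ese{r_2}{n_2}\equiv t_2(r_1-1).
\end{equation}
The group defined by \eqref{Pres} has order at most $\mu n_1n_2$, with equality if \eqref{Cons} holds modulo $\mu$.
\end{lemma}

\begin{proof}
The first two congruences hold because $x$ and $y$ commute with their own powers. For the other two, use $y^x=yc$ to compute $y^{x^{n_1}}$ and $(y^{n_2})^x$ in two ways. The bound on the order is clear.

Assume \eqref{Cons} modulo $\mu$. Multiplying the last two congruences by $r_1-1$ and $r_2-1$ gives $r_i^{n_i}\equiv1$. Thus $\GEN{y,c\mid c^\mu=1,\ c^y=c^{r_2},\ y^{n_2}=c^{t_2}}$ has order $\mu n_2$. By the fourth congruence it has an automorphism $c\mapsto c^{r_1}$, $y\mapsto yc$. By the first and third, this automorphism fixes $c^{t_1}$ and its $n_1$-th power is conjugation by $c^{t_1}$. The resulting cyclic extension has order $\mu n_1n_2$ and satisfies the relations.
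\end{proof}

\begin{lemma}\label{Reduction}
Let $G$ and $H$ be finite groups with cyclic derived subgroups of order $m$.
\begin{enumerate}
\item $|\bar G'|$ is the product of the $m_p$ for the primes $p\mid m$ such that $\rho(G)$ is trivial modulo $p$. In particular, $\mu_2=m_2$.
\item $G\cong H$ if and only if some isomorphism $\bar G\to\bar H$ preserves $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the subgroup of $G'$ whose index is the product in (1). Then $[C,G]=C$, and $G/C$ is nilpotent because $G$ centralizes the factors of prime order of $G'/C$. Hence $\bar G=G/C$, which proves (1). An abelian nilpotent residual has a complement \cite[9.2.7]{Rob}, so $G\cong C\rtimes\bar G$ with action given by $\rho$. This proves the sufficiency in (2), and the necessity is clear.
\end{proof}

We finish with two standard devices for turning maps in both directions into an invertible map.

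\begin{lemma}\label{Unit}
Let $R$ be a finite ring, $I$ a right ideal and $v,v'$ elements of a left $R$-module. If $v'\in(1+I)v$ and $v\in(1+I)v'$, then $v'=uv$ for some unit $u\in1+I$.
\end{lemma}

\begin{proof}
Write $v'=av$ and $v=bv'$ with $a,b\in1+I$. Then $z=1-ba$ lies in $I$ and $zv=0$. The subring $S=\Z1+I$ has $I$ as an ideal, and $Sa+Sz=S$. By a theorem of Bass \cite[(20.9)]{Lam}, in a semilocal ring such an equality implies that $a+Sz$ contains a unit. This unit is as required.
\end{proof}

\begin{lemma}\label{Fitting}
Let $f:X\to\tilde X$ and $\tilde f:\tilde X\to X$ be homomorphisms of finite groups which are injective on the derived subgroups, and suppose that $X/X'\cong\tilde X/\tilde X'$. Then there are $j\in\N$ and an isomorphism $h:X\to\tilde X$ with $(f\tilde f)^jh=f(\tilde ff)^j$.
\end{lemma}

\begin{proof}
We argue as in Fitting's Lemma. Choose $j$ such that $\eta=(\tilde ff)^j$ and $\tilde\eta=(f\tilde f)^j$ are idempotent. As $\ker\eta\cap X'=1$, the group $\ker\eta$ is central and $X=\im\eta\times\ker\eta$. The same holds for $\tilde X$. The map $f$ embeds $\im\eta$ in $\im\tilde\eta$, and by symmetry this embedding is bijective. Cancellation in the abelianizations gives $\ker\eta\cong\ker\tilde\eta$. Let $h$ be $f$ on $\im\eta$ and any such isomorphism on $\ker\eta$.
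\end{proof}

\section{Bases}\label{SecBases}

In this section $G$ is a finite group with $G'$ cyclic and $\bar G=Q\times A$, where $Q$ is two-generated and $A$ is abelian. Thus $Q'=\bar G'$ and $\rho(A)$ is trivial modulo $\mu$. For Theorems~\ref{A} and \ref{B} one takes $A=1$.

To see that bases exist, we work in each Sylow subgroup of $Q/Q'$. Only the case $p=2$, $\epsilon=-1$ needs comment. Write that Sylow subgroup as $\GEN u\times\GEN v$ with $|u|\le|v|$. At least one of $\rho(u),\rho(v)$ is $-1$ modulo $4$. If both are, we replace $v$ by $uv$, after which exactly one is.

The numbers $n_i$ do not depend on the basis. Indeed, if $\epsilon^{p-1}=1$ then $(n_1)_p$ is the $p$-part of the exponent of $Q/Q'$. If $\epsilon=-1$ then $(n_1)_2$ is the least order of an element $u\in Q/Q'$ with $\rho(u)\equiv-1\bmod4$.

Let $(x,y,r_1,r_2)$ be a basis. As $Q$ is nilpotent, $Q=\GEN{x,y}$, and as $Q'$ is cyclic, $Q'=\GEN{[y,x]}$. By Lemma~\ref{Consistent}, \eqref{Pres} is a presentation of $Q$ and \eqref{Cons} holds modulo $\mu$. Every prime $p\mid\mu$ divides $n_1$ and $n_2$, since the Sylow $p$-subgroup of $Q$ is not abelian. If $p\mid k$ then $r_i\in1+\pp\Z_p$, so \eqref{tau} makes sense. If $\epsilon=-1$, then $r_1-1\equiv2\bmod4$, and multiplying the last two congruences of \eqref{Cons} by $r_1-1$ and $r_2-1$ gives
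\begin{equation}\label{2mu}
r_1^{n_1}\equiv r_2^{n_2}\equiv1\pmod{2\mu_2}.
\end{equation}
Hence the entries in \eqref{theta} are integers. Note that $r_1,r_2,\tau$ and $\theta$ determine $t_1$ and $t_2$ modulo $\mu$.

\begin{lemma}\label{Linear}
Let $q>1$ be a power of $p$. Let $r_i\in1+\pp\Z_p$, $t_i\in\Z_p$ and $n_i\in p\N$ with $(n_2)_p\mid n_1$, and define $\tau$ by the formulas in \eqref{tau}. Then \eqref{Cons} holds modulo $q$ if and only if
\begin{equation}\label{Lin}
n_1\equiv\tau_1(r_1-1)\equiv\tau_1(r_2-1)\equiv\tau_2(r_2-1)\equiv0,\qquad \tau_2\log r_1\equiv n_2\pmod q.
\end{equation}
In that case $n_2(r_2-1)\equiv0\bmod\pp q$ and
\begin{equation}\label{Lint}
t_1(r_1-1)\equiv t_1(r_2-1)\equiv t_2(r_2-1)\equiv0,\qquad t_2(r_1-1)\equiv n_2\pmod q.
\end{equation}
\end{lemma}

\begin{proof}
We first show that each of the two systems implies
\begin{equation}\label{Common}
q\mid n_1,\qquad n_2(r_2-1)\equiv0\bmod\pp q,\qquad \Ese{r_i}{n_i}\equiv n_i\bmod q\quad(i=1,2).
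\end{equation}
Assume \eqref{Cons}. Multiplying as for \eqref{2mu} gives $r_i^{n_i}\equiv1\bmod\pp q$. By Lemma~\ref{padic}(1), $n_i(r_i-1)\equiv0\bmod\pp q$ and $\Ese{r_i}{n_i}\equiv n_i\bmod q$. If $q\nmid n_1$, then $q\nmid n_2$, and $n_1n_2$ has the same valuation as $t_1(1-r_2)t_2(r_1-1)$. This is impossible, since the latter is a multiple of $q^2$. If instead \eqref{Lin} holds, multiply its last congruence by $r_2-1$ and apply Lemma~\ref{padic}.

Under \eqref{Common}, the system \eqref{Cons} becomes \eqref{Lint}. In the first three congruences of \eqref{Lint} we may replace $t_i$ by $\tau_i$, because $n_1(r_j-1)/2$ and $n_2\B(r_1)(r_2-1)$ are multiples of $q$. Finally,
$$\tau_2\log r_1-n_2=\frac{\log r_1}{r_1-1}\,\bigl(t_2(r_1-1)-n_2\bigr),$$
where the first factor is a unit, read as $1$ if $r_1=1$.
\end{proof}

To treat both values of $\epsilon$ together, for $\epsilon=1$ we put $E=\Lambda\times\Z^2$, $e\cdot r=g\cdot r$ and $\theta(e)=(0,0)$. Then \eqref{Delta-} holds in all cases. Let
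$$\ell=|Q|\,|\U_{m'}|,\qquad R=\Lambda/\ell\Lambda,\qquad M=\U_{m'}^2 .$$
Both actions of $\Lambda$ factor through the finite ring $R$. We call $e=(g,i,j)\in E$ \emph{invertible} if $g$ is a unit in $R$, that is, if $\det g$ is coprime with $\ell$.

\begin{proposition}\label{Change}
Let $(x,y,r_1,r_2)$ be a basis of $Q$. For every basis $(x',y',r_1',r_2')$ there is an invertible $e=(g,i,j)\in E$ such that
\begin{equation}\label{New}
x'\in x^\alpha y^\beta Q',\qquad y'\in x^\gamma y^\delta Q',\qquad r'=e\cdot r,
\end{equation}
and every invertible $e$ occurs for some basis. The parameters of the two bases satisfy
$$\tau'\cdot g=\tau\qquad\text{and}\qquad\theta'=\theta(e).$$
\end{proposition}

\begin{proof}
The ring $R$ maps onto the endomorphism ring of $Q/Q'$, and units lift along surjections of finite rings. If $\epsilon=-1$, the conditions modulo $4$ on a basis say that $\alpha$ is odd and $\gamma$ is even, and then $\delta$ is odd. Moreover, the kernel of $\U_{m'}\to\U_m$ is generated by $1+m$. This proves the assertions on \eqref{New}.
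\medskip

\noindent\textbf{Claim 1}. $\tau'\cdot g=\tau$.

Fix a prime $p\mid k$, let $q=k_p$ and $N=n_1/n_2\in\Z_p$, and project onto the Sylow $p$-subgroup $P$ of $Q$. Consider all the pairs $(x,y)$ in $P$ for which $P/P'=\GEN{xP'}\times\GEN{yP'}$, with factors of orders $(n_1)_p$ and $(n_2)_p$. For such a pair let $c=[y,x]$, write $x^{n_1}=c^{t_1}$ and $y^{n_2}=c^{t_2}$, and choose $r_i\in1+\pp\Z_p$ describing the action on $P'$. Then Lemma~\ref{Linear} applies.

The class of $\tau$ modulo $q$ does not depend on the choice of $r_1$. This follows from Lemma~\ref{padic}(3): if $q\ge\pp$ then $\pp\mid n_2$ by \eqref{Lint}, while if $q=2$ then $q\mid n_2$ and two choices are congruent modulo $\pp$.

Next, $\tau$ depends only on $xP'$ and $yP'$. Indeed,
$$[y,xc^a]=c^{1+a(1-r_2)},\qquad [yc^a,x]=c^{1+a(r_1-1)},$$
and by \eqref{Powers} and \eqref{Cons} the pairs $(xc^a,y)$ and $(x,yc^a)$ have the same $t_1,t_2$ as $(x,y)$.

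Let $\Gamma$ be the group of the $g\in\GL_2(\Z_p)$ with $\gamma\in N\Z_p$. Consider the $g\in\Gamma$ for which $\tau'\cdot g\equiv\tau\bmod q$ holds for every initial pair. This set is closed under products, and membership depends only on $g$ modulo a large power of $p$. So it is a closed subgroup. If $\alpha$ is a unit, then
$$g=\mat10{\gamma/\alpha}1\diag(\alpha,\det g/\alpha)\mat1{\beta/\alpha}01.$$
Otherwise $\alpha$ becomes a unit after adding the second row to the first. Hence it suffices to check the following four moves. We compute modulo $q$, using \eqref{Powers}, \eqref{Lint} and $q\mid n_1$.

(i) $x'=x^\alpha$, $y'=y$. Here $[y',x']=c^S$ with $S=\Ese{r_1}\alpha\equiv\alpha\bmod r_1-1$, so $t'=(t_1,t_2/S)$. Choose $r_1\ne1$ and put $\eta=t_2-n_2/(r_1-1)$. Then
$$\tau_2=\eta+\frac{n_2}{\log r_1},\qquad \tau_2'=\frac\eta S+\frac{n_2}{\alpha\log r_1}.$$
As $\eta(r_1-1)\equiv0$, we have $\eta/S\equiv\eta/\alpha$. Thus $\tau'=(\tau_1,\tau_2/\alpha)$.

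(ii) $x'=x$, $y'=y^\delta$. Here $[y',x']=c^{\Ese{r_2}\delta}$ and $r_2-1$ annihilates both $t_i$, so $t'=(t_1/\delta,t_2)$. As $n_1/2\equiv n_1/(2\delta)$, we get $\tau'=(\tau_1/\delta,\tau_2)$.

(iii) $x'=yx$, $y'=y$. Here $[y',x']=c$, and $t'=(t_1+Nt_2+n_1/2,\ t_2)$ by Lemma~\ref{padic}(2). By Lemma~\ref{padic}(3) and \eqref{Common}, $n_2\B(r_1r_2)\equiv n_2\B(r_1)$ and $N\tau_2\equiv Nt_2+n_1/2$. Thus $\tau'=(\tau_1+N\tau_2,\tau_2)$.

(iv) $x'=x$, $y'=x^Ny$. Here $[y',x']=c$ and $t_1'=t_1$. By Lemma~\ref{padic},
$$t_2'=t_1+t_2+\Ese{r_1}N\Te{r_1^N,r_2}{n_2}\equiv t_1+t_2+n_1/2 .$$
Thus $\tau'=(\tau_1,\tau_1+\tau_2)$.

In each case $\tau'\cdot g=\tau$, which proves Claim 1.
\medskip

\noindent\textbf{Claim 2}. If $\epsilon=-1$ then $\theta'=\theta(e)$.

Let $q=\mu_2$ and project onto the Sylow $2$-subgroup $P$ of $Q$. Identify $\frac q2\Z_2/q\Z_2$ with $\F_2$, so that
$$\theta=\left(t_1,\ t_2-\frac{\Ese{r_2}{n_2}}{r_1-1}\right).$$
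This formula makes sense for $r_i\in\Z_2$. Replacing $r_1,r_2$ by $r_1+iq$, $r_2+jq$ adds $it_2+j\binom{n_2}2$ to $\theta_2\in\F_2$. Both $t_2$ and $\binom{n_2}2$ have the parity of $n_2/2$, the former by the last congruence of \eqref{Cons} modulo $4$. So it remains to prove that $\theta'=g^*(\theta+\beta w)$ when $r_1'=r_1^\alpha r_2^\beta$ and $r_2'=r_1^\gamma r_2^\delta$ in $\Z_2$.

We use a specialization of the Magnus embedding. Let $F$ be the free group on $X,Y$, mapping to $P$ by $X\mapsto x$, $Y\mapsto y$. Let $\chi:F\to\Z_2^\times$ be the homomorphism with $\chi(X)=r_1$ and $\chi(Y)=r_2$. Define $\xi:F\to\frac12\Z_2$ by
$$\xi(X)=0,\qquad \xi(Y)=\frac1{r_1-1},\qquad \xi(uv)=\xi(u)\chi(v)+\xi(v).$$
Then
\begin{equation}\label{xi}
\xi(u^n)=\xi(u)\Ese{\chi(u)}n,\qquad \xi([v,u])=\xi(v)(\chi(u)-1)-\xi(u)(\chi(v)-1).
\end{equation}
On $F'$ the map $\xi$ is additive, and $\xi([Y,X]^v)=\chi(v)$. Hence every $u\in F'$ has image $c^{\xi(u)}$ in $P$.

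Let $K=\GEN{X^{n_1},Y^{n_2}}F'$. For $u\in K$ with image $c^{t(u)}$, define modulo $q$
$$\Theta(u)=t(u)-\xi(u),\qquad W(u)=(\chi(u)-1)/4 .$$
By \eqref{2mu}, $\chi\equiv1\bmod2q$ on $K$. So $\Theta$ and $W$ are homomorphisms, and they vanish on $F'$. Their values on $(X^{n_1},Y^{n_2})$ are $\theta$ and $w$.

Lift $x'$ and $y'$ to $X_1\in X^\alpha Y^\beta F'$ and $Y_1\in X^\gamma Y^\delta F'$. The values of $\Theta$ and $W$ on $(X_1^{n_1},Y_1^{n_2})$ are then $g^*\theta$ and $g^*w$. Put $D=\xi([Y_1,X_1])$ and $\kappa=\xi(X_1)/(r_1'-1)$. As $[y',x']=c^D$ generates $P'$, the number $D$ is odd. Since $2\xi(u)$ has the parity of the exponent sum of $Y$ in $u$, we have $4\kappa\equiv\beta\bmod2$. By \eqref{xi}, $\xi(Y_1)=D/(r_1'-1)+\kappa(r_2'-1)$. Therefore, modulo $q$,
$$Dt_1'\equiv(\Theta+4\kappa W)(X_1^{n_1}),\qquad
D\left(t_2'-\frac{\Ese{r_2'}{n_2}}{r_1'-1}\right)\equiv(\Theta+4\kappa W)(Y_1^{n_2}).$$
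This says that $\theta'=g^*(\theta+\beta w)$.
\end{proof}

We call a basis \emph{normal} if $\tau=s$ and $\theta=\sigma$. For a normal basis, $r\in\Delta$.

\begin{theorem}\label{Key}
\begin{enumerate}
\item $Q$ has a normal basis. The values of $s$, $\sigma$ and $\Delta$ do not depend on the basis, and $\Delta$ is a coset of a subgroup of $M$.
\item Let $\tilde G,\tilde Q$ be another pair of groups as above, with the same $m,\mu,\epsilon,n_1,n_2,s,\sigma$ and with coset $\tilde\Delta$. Let $L$ be an $R$-submodule of $M$ with $\Delta L=\tilde\Delta L$. If $\tilde r$ comes from a normal basis of $\tilde Q$, then $Q$ has a normal basis with $r\in\tilde rL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $R=R_+\times R_-$ and $M=M_+\times M_-$, where the second factor is the $2$-primary part if $\epsilon=-1$ and is trivial otherwise. The condition $s\cdot g=\tau$ involves only $g_+$. Membership of $e$ in $E$ and the value $\theta(e)$ involve only $(g_-,i,j)$, and $g_-$ is a unit for every $e\in E$. Also $((1+m)^i,(1+m)^j)\in M_-$. Hence $\Delta=\Delta_+\times\Delta_-$, where
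$$\Delta_+=\{g\cdot r_+:g\in R_+,\ s\cdot g=\tau\},\qquad \Delta_-=\{(e\cdot r)_-:e\in E,\ \theta(e)=\sigma\}.$$

(1) From the definition of the action, $\tau R=s_1\Z/k\Z\times s_2\Z/k\Z$. By Proposition~\ref{Change} this module, and hence $s$, is independent of the basis. The module contains $s$, and the diagonal matrices show that it equals $sR$. Lemma~\ref{Unit}, applied to the opposite ring of $R_+$ with $I=R_+$, gives a unit $u\in R_+$ with $s\cdot u=\tau$. Choose $e\in E$ with $g_+=u$ and $\theta(e)=\sigma$. Then $e$ is invertible and the corresponding basis is normal.

Every $e\in E$ can be made invertible by changing only $g_+$. So, by Proposition~\ref{Change}, $\sigma$ is the least value of $\theta'$ over all the bases, and $\Delta_-$ is the set of the $r'_-$ for the bases with $\theta'=\sigma$. Both are therefore independent of the initial basis.

For a second basis we have $r'_+=h\cdot r_+$ and $\tau'\cdot h=\tau$, with $h$ a unit of $R_+$. Then $g\cdot r'_+=gh\cdot r_+$, and $s\cdot g=\tau'$ if and only if $s\cdot gh=\tau$. So $\Delta_+$ is independent of the basis too.

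Let $I=\{h\in R_+:s\cdot h=0\}$, a right ideal of $R_+$. For a normal basis $\Delta_+=(1+I)\cdot r_+$, which is a coset. If $\epsilon=-1$, then $\beta^*\gamma^*=\beta\gamma$ is even on $E$, so $\theta(e)=\sigma$ is equivalent to the following equations in $\F_2$:
\begin{equation}\label{Parity}
\beta w_1+\beta^*\theta_2+\beta\beta^*w_2=\sigma_1+\theta_1,\qquad
\gamma^*\sigma_1+\beta w_2+(i+j)\tfrac{n_2}2=\sigma_2+\theta_2 .
\end{equation}
The pair $(\beta,\beta^*)$ ranges over the integer multiples of a fixed pair, so $\beta\beta^*$ modulo $2$ is additive in $g$. Thus the solutions in $E$ form a coset in $\Lambda\times\Z^2$. As $e\mapsto e\cdot r$ is a group homomorphism, $\Delta_-$ is a coset.

(2) Start with a normal basis of $Q$. In $M_+/L_+$ we have $\tilde r_+\in(1+I)\cdot r_+$ and $r_+\in(1+I)\cdot\tilde r_+$. By Lemma~\ref{Unit} there is a unit $u\in1+I$ with $u\cdot r_+\in\tilde r_+L_+$. Moreover, there is $e\in E$ with $\theta(e)=\sigma$ and $(e\cdot r)_-\in\tilde r_-L_-$, and we may take $g_+=u$. As $s\cdot u=s$, the basis given by $e$ is normal, and it is as required.
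\end{proof}

\section{Alternating forms and flags}\label{SecForms}

Let $V$ be a finite vector space over $\F_p$ with two chains of subspaces
$$0=V_0\subseteq\dots\subseteq V_n=V,\qquad 0=K_0\subseteq\dots\subseteq K_n,\qquad\text{where } K_i\subseteq V_i.$$
Let $\Gamma=\{g\in\GL(V):(g-1)V_i\subseteq K_i\text{ for all }i\}$. For an alternating form $\omega$ on $V$, a coset $u\in V_i/K_i$ and a linear form $\lambda$ on $V_j$ vanishing on $K_j$, put
$$F_{ij}(u,\lambda)=\{v\in u:\omega(v,\cdot)|_{V_j}=\lambda\}.$$
The next lemma is proved in the manner of Witt's extension theorem.

\begin{lemma}\label{Forms}
Let $\omega$ and $\tilde\omega$ be alternating forms on $V$ such that corresponding sets $F_{ij}(u,\lambda)$ and $\tilde F_{ij}(u,\lambda)$ always have the same size. Then $\tilde\omega$ is the pullback of $\omega$ by some $g\in\Gamma$.

Suppose moreover that $p=2$, and that $\qq,\tilde\qq$ are quadratic forms on $V_1$ whose polar forms are the restrictions of $\omega,\tilde\omega$. If $\qq$ always has as many zeros in $F_{1j}(u,\lambda)$ as $\tilde\qq$ has in $\tilde F_{1j}(u,\lambda)$, then $g$ can be chosen with $\tilde\qq=\qq\circ g$.
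\end{lemma}

\begin{proof}
We prove both statements together. For the first, ignore every mention of $\qq$. The hypotheses persist if $(\omega,\qq)$ is replaced by its pullback by an element of $\Gamma$.

Let $X$ be a subspace with $V_{i-1}\subseteq X\subsetneq V_i$, such that $\omega(x,\cdot)=\tilde\omega(x,\cdot)$ for all $x\in X$ and $\qq=\tilde\qq$ on $X\cap V_1$. It suffices to show that, after such replacements, $X$ can be enlarged inside $V_i$. Note that $X^\perp$ is the same for both forms.

Let $j\le n$ be the greatest index such that some vector of $V_i\setminus X$ is $\omega$-orthogonal to $K_j$. The vectors of $V_i$ orthogonal to $K_j$ form the union of the sets $F_{ij}(u,\lambda)$, and $F_{ij}(u,\lambda)\cap X=\tilde F_{ij}(u,\lambda)\cap X$. So $\tilde\omega$ gives the same $j$.

If $j<n$, let $Y=K_{j+1}\cap X^\perp$. No $v\in V_i\setminus X$ is orthogonal to $Y$ for either form. Otherwise $v$ would induce on $K_{j+1}$ the same linear form as some $x\in X$, and $v-x$ would contradict the choice of $j$. As $Y$ is not a union of two proper subspaces,
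\begin{equation}\label{y}
\text{for each } v\in V_i\setminus X\text{ there is } y\in Y\text{ with }\omega(v,y)\ne0\ne\tilde\omega(v,y).
\end{equation}

\noindent\textbf{Claim}. There are $v,\tilde v\in V_i\setminus X$ such that $v-\tilde v\in K_i\cap X^\perp$, $\omega(v,\cdot)=\tilde\omega(\tilde v,\cdot)$ on $V_j$ and, if $i=1$, $\qq(v)=\tilde\qq(\tilde v)$.

If $j\ge i$, take $\tilde v$ in some $\tilde F_{ij}(u,\lambda)\setminus X$. By counting, there is $v\in F_{ij}(u,\lambda)\setminus X$, with $\qq(v)=\tilde\qq(\tilde v)$ if $i=1$. Then $v-\tilde v\in X^\perp$, because $X\subseteq V_j$. If $j<i$, then $V_j\subseteq X$ and the second condition follows from the first. So any $v=\tilde v$ will do, unless $i=1$, $j=0$ and the quadratic forms are present.

Suppose that the Claim fails in this last case, where $Y=K_1\cap X^\perp$. Then $\qq$ and $\tilde\qq$ differ at every point of $V_1\setminus X$, and both are constant on each set $(v+Y)\setminus X$ with $v\in V_1$.

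Assume that there is $v\in Y\setminus X$, and take $y$ as in \eqref{y}. As $v\in X^\perp$, neither $y$ nor $v+y$ lies in $X$. So $\qq$ takes the same value at $v$, $y$ and $v+y$, and these three values add up to $\omega(v,y)=1$. Thus $\qq(v)=1$, and likewise $\tilde\qq(v)=1$, a contradiction.

Hence $Y\subseteq X$, and so $\qq(y)=\omega(v,y)$ for all $y\in Y$ and $v\in V_1\setminus X$. The difference of two such $v$ is orthogonal to $Y$, so it lies in $X$. Thus $V_1\setminus X$ is a single coset $v+X$. The map $x\mapsto\qq(x)+\omega(v,x)$ is linear on $X\cap X^\perp$ and vanishes on $X\cap X^\perp\cap K_1=Y$. It therefore agrees on $X\cap X^\perp$ with a linear form $\lambda$ on $V_1$ vanishing on $K_1$. Now $x\mapsto\qq(v+x)+\qq(v)+\lambda(x)$ is a quadratic form on $X$ which vanishes on the radical of its polar form, so its Gauss sum is not zero. Consequently
$$0\ne2\sum_{z\in v+X}(-1)^{\qq(z)+\lambda(z)}=\sum_{z\in V_1}(-1)^{\lambda(z)}\left((-1)^{\qq(z)}-(-1)^{\tilde\qq(z)}\right).$$
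But the last sum is $0$, because $\qq$ and $\tilde\qq$ have equally many zeros in each coset $u=F_{10}(u,0)$ of $K_1$. This proves the Claim.
\medskip

Choose a linear form $f$ on $V$ with $f(X)=0$, $f(\tilde v)=1$ and $f(v)\ne0$. The map $z\mapsto z+f(z)(v-\tilde v)$ has determinant $f(v)$, belongs to $\Gamma$, fixes $X$ pointwise and sends $\tilde v$ to $v$. Pulling back by it does not alter $\omega(x,\cdot)$ for $x\in X$. For $z\in V_j$, the pullback of $\omega$ takes at $(\tilde v,z)$ the value $\tilde\omega(\tilde v,z)-f(z)\omega(v,\tilde v)$. The last term vanishes: if $j\ge i$ then $\omega(v,\tilde v)=\tilde\omega(\tilde v,\tilde v)=0$, and if $j<i$ then $f(z)=0$. So we may assume that $v=\tilde v$.

Now $h=\tilde\omega(v,\cdot)-\omega(v,\cdot)$ vanishes on $V_j+X+\GEN v$. If $j=n$ then $h=0$. Otherwise take $y$ as in \eqref{y}. The map $z\mapsto z+h(z)y/\omega(v,y)$ has determinant $\tilde\omega(v,y)/\omega(v,y)\ne0$, belongs to $\Gamma$ and fixes $X+\GEN v$ pointwise. Pulling back by it adds $h$ to $\omega(v,\cdot)$ and does not alter $\omega(x,\cdot)$ for $x\in X$. In both cases $X+\GEN v$ has the required properties.
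\end{proof}

\section{Proofs of the main results}\label{SecProofs}

\begin{proof}[Proof of Theorem~\ref{A}]
Isomorphisms preserve $\rho$, so $\INV(G)$ is an invariant by Theorem~\ref{Key}(1).

Suppose that $\INV(G)=\INV(H)$. If $4\mid m$, the first coordinates of the elements of $\Delta$ are $\epsilon$ modulo $4$. Modulo $m$, the coordinates of the elements of $\Delta$ generate $\rho(G)$, and this group determines $\mu$ by Lemma~\ref{Reduction}(1). So $G$ and $H$ have the same $\epsilon$ and $\mu$. By Theorem~\ref{Key}(2) with $L=1$, the groups $\bar G$ and $\bar H$ have normal bases with the same $r\in M$. By Proposition~\ref{Change} we may use the same integers $r_1,r_2$ in both. Then the two presentations \eqref{Pres} coincide, and the resulting isomorphism $\bar G\to\bar H$ preserves $\rho$. By Lemma~\ref{Reduction}(2), $G\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
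Given $G$, take a normal basis of $\bar G$. Condition (a) follows from the definition of basis and \eqref{2mu}. Condition (b) follows from Lemma~\ref{Linear} and the definition of $s$, and (c) from the definition of $\sigma$ and the fact that every prime dividing $\mu$ divides $n_2$.

Conversely, take an admissible list. If $p\mid k$, then (b) implies that $p$ divides $n_1$ and $n_2$, so \eqref{tau} with $\tau=s$ defines $t_1,t_2$ modulo $k_p$. By (b) and Lemma~\ref{Linear}, \eqref{Cons} holds modulo $k_p$. If $\epsilon=-1$, then modulo $\mu_2$ we take
$$t_1=\frac{\sigma_1\mu_2}2,\qquad t_2=\frac{\Ese{r_2}{n_2}+\sigma_2\mu_2}{r_1-1}.$$
These are $2$-adic integers, since $n_2$ is even and $r_1-1\equiv2\bmod4$. They satisfy \eqref{Cons} modulo $\mu_2$, because $r_i^{n_i}\equiv1\bmod2\mu_2$.

By Lemma~\ref{Consistent}, $Q'=\GEN c$ has order $\mu$, and $Q/Q'$ is the direct product of $\GEN{xQ'}$ and $\GEN{yQ'}$, of orders $n_1$ and $n_2$. The group $Q$ is nilpotent, as $r_i\equiv1$ modulo every prime dividing $\mu$. By (a), the action on $\GEN a$ is well defined. By the definition of $\mu$, there are integers $i,j$ with $j(r_1-1)-i(r_2-1)\equiv1\bmod m/\mu$. Then $[ya^j,xa^i]=ca$, which has order $m$. Hence $G=\GEN{xa^i,ya^j}$, $G'=\GEN{ca}$ and $\bar G=Q$. Finally, $(x,y,r_1,r_2)$ is a basis with $\tau=s$ and $\theta=\sigma$, and it is normal by (b) and (c). So $\INV(G)$ is the given list.
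\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The group $L=Z_{n_1}\times Z_{n_2}$ is an $R$-submodule of $M$, since $n_2\mid\beta n_1$ and $n_1\mid\gamma n_2$ for $g\in\Lambda$.

We first show that the list does not depend on the decomposition. Let $\bar G=Q\times A=Q_1\times A_1$ be two of them. The non-trivial Sylow subgroups of $Q$ are two-generated and non-abelian, so $Z(Q)$ lies in the Frattini subgroup of $Q$. The projection of $Q_1$ to $Q$ supplements $Z(Q)$, so it is onto, and by symmetry it is bijective. Its inverse is $u\mapsto uh(u)$ for a homomorphism $h:Q\to A$.

A basis of $Q$ therefore gives a basis of $Q_1$ with elements $xh(x)$ and $yh(y)$, where $h(x)^{n_1}=h(y)^{n_2}=1$. This basis has the same $n_i$ and $t_i$, and its $r$ can be taken to be the old one multiplied by an element of $L$. As $L$ is trivial modulo $\mu m'/m$, the vectors $\tau$, $\theta$ and $w$ are unchanged. Hence so are $s$, $\sigma$ and $\Delta L$.

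Now let $G$ and $H$ have the same invariants, with $\bar H=\tilde Q\times\tilde A$. Fix a normal basis $(\tilde x,\tilde y,\tilde r_1,\tilde r_2)$ of $\tilde Q$. By Theorem~\ref{Key}(2), there are a normal basis $(x,y,r_1,r_2)$ of $Q$ and elements $z_i\in Z(\bar G)$ with $z_i^{n_i}=1$ and $\tilde r_i=r_i\rho(z_i)$ in $\U_{m'}$. The two bases have the same $t_i$ modulo $\mu$. So $\tilde x\mapsto xz_1$, $\tilde y\mapsto yz_2$ defines a homomorphism $\tilde Q\to\bar G$ which preserves $\rho$ and is injective on $\tilde Q'$.

Write $\tilde A$ as a direct product of cyclic groups. As the groups $Z_d$ agree, we can send the generator of each factor, of order $d$ say, to some $z\in Z(\bar G)$ with $z^d=1$ and the same value of $\rho$. We obtain a homomorphism $\bar H\to\bar G$ which preserves $\rho$ and is injective on $\bar H'$. By symmetry there is one in the opposite direction. The equation in Lemma~\ref{Fitting} shows that the isomorphism given by that lemma also preserves $\rho$. By Lemma~\ref{Reduction}(2), $G\cong H$.
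\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The data are clearly invariants. Suppose that $G$ and $H$ share them, and let $P$ and $\tilde P$ be the Sylow $p$-subgroups of $\bar G$ and $\bar H$. By Lemma~\ref{Reduction}(2) it suffices to find, for each $p$, an isomorphism between $P$ and $\tilde P$ preserving $\rho$. Choose generators $c$ and $\tilde c$ of their derived subgroups with $\mathcal N_c=\mathcal N_{\tilde c}$.

Write $A=P/P'$ additively and let $A_i=\{a\in A:p^ia=0\}$. Define an alternating form $\omega:A\times A\to\F_p$ and maps $\pi_i:A_i\to\F_p$, for $i\ge1$, by
$$[g,h]=c^{\omega(gP',hP')},\qquad g^{p^i}=c^{\pi_i(gP')}.$$
If $c=1$, take them to be zero. Then $\pi_i(a)=\pi_1(p^{i-1}a)$. By \eqref{Powers}, $\pi_i$ is additive unless $p^i=2$, in which case it is a quadratic form with polar form $\omega$. Define homomorphisms $\psi_i:A_i\to\U_m\times\F_p$ by $\psi_i=(\rho,\pi_i)$ if $p^i\ne2$, and $\psi_1=(\rho,0)$ if $p=2$. Fix a decomposition $A=\bigoplus_l\GEN{a_l}$ with $|a_l|=p^{i_l}$. The values $\pi_{i_l}(a_l)$ and $\omega(a_l,a_{l'})$ give a presentation of $P$. So an isomorphism $A\to\tilde A$ preserving these values lifts to the groups.

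The function $\mathcal N_c$ determines $|A_i|$ and $\psi_i(A_i)$. Thus $A\cong\tilde A$, and there is a homomorphism $f:A\to\tilde A$ with $\tilde\psi_{i_l}(f(a_l))=\psi_{i_l}(a_l)$ for all $l$. Any such $f$ preserves every $\psi_i$. Indeed, it preserves $\rho$, and it preserves $\pi_1$ on the span of the elements $p^{i_l-1}a_l$ with $p^{i_l}\ne2$. This span is $A_1$ if $p$ is odd and $A_1\cap2A$ if $p=2$. There is a similar map in the opposite direction, so Lemma~\ref{Fitting} gives an isomorphism preserving every $\psi_i$. If $c=1$ we are done. Otherwise we use it to assume that $\tilde A=A$ and $\tilde\psi_i=\psi_i$ for all $i$.

Let $V=A/pA$, and let $V_i$ and $K_i$ be the images in $V$ of $A_i$ and $\ker\psi_i$, with $V_0=K_0=0$. We have $K_i\subseteq K_{i+1}$, because $\pi_{i+1}$ vanishes on $A_i$. Every element of the group $\Gamma$ of Section~\ref{SecForms} lifts to an automorphism $a_l\mapsto a_l+b_l$ of $A$ with $b_l\in\ker\psi_{i_l}$. By the previous paragraph this lift preserves every $\psi_i$.

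The forms $\omega$ and $\tilde\omega$ descend to $V$. If $\zeta$ is a primitive complex $p$-th root of unity, then
\begin{equation}\label{Fourier}
|A_i\cap pA|\,|A_j|\,|F_{ij}(u,\lambda)|=\sum_{a\in A_i,\ a+pA\in u}\ \sum_{b\in A_j}\zeta^{\omega(a,b)-\lambda(b)} .
\end{equation}
The class of $a$ in $V_i/K_i$ depends only on $\psi_i(a)$, and $\lambda(b)$ depends only on $\psi_j(b)$. So the right side is a linear combination of values of $\mathcal N_c$, with the same coefficients for both groups. Thus the first hypothesis of Lemma~\ref{Forms} holds, and for odd $p$ that lemma finishes the proof.

Let $p=2$. The maps $\pi_1$ and $\tilde\pi_1$ agree on $A_1\cap2A$, since $\pi_2=\tilde\pi_2$. Suppose first that some $z\in A_1\cap2A$ has $\rho(z)=1$ and $\pi_1(z)=1$. By Lemma~\ref{Forms} we may assume that $\omega=\tilde\omega$. Add $z$ to each $a_l$ of order $2$ with $\pi_1(a_l)\ne\tilde\pi_1(a_l)$, and fix the other $a_l$. This defines an automorphism of $A$ which lifts to the required isomorphism.

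If there is no such $z$, then $\pi_1=\chi\circ\rho$ on $A_1\cap2A$ for some homomorphism $\chi:\rho(A_1)\to\F_2$. Then $\qq=\pi_1+\chi\circ\rho$ and $\tilde\qq=\tilde\pi_1+\chi\circ\rho$ descend to quadratic forms on $V_1$. The value $\qq(a)$ depends only on $\rho(a)$ and $\pi_1(a)$. So restricting the sum \eqref{Fourier}, for $i=1$, to the $a$ with $\qq(a)=0$ shows that the second hypothesis of Lemma~\ref{Forms} also holds. The lemma gives an automorphism of $A$ which preserves every $\psi_i$ and matches $(\omega,\pi_1)$ with $(\tilde\omega,\tilde\pi_1)$. It lifts to the required isomorphism.
\end{proof}

\section{Algorithms and examples}\label{SecEx}

The invariants of Theorem~\ref{A} can be read from any one basis, so no search for a distinguished presentation is needed.

\begin{algorithm}
{\sc Input}: A finite two-generated group $G$ with $G'$ cyclic. {\sc Output}: $\INV(G)$.
\begin{enumerate}
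\item Compute $m$, $\mu$, $\epsilon$, a basis of $\bar G$ and its parameters $n_i$ and $t_i$.
\item Compute $\tau$ and $s$. If $\epsilon=-1$, compute also $\theta$, $w$ and $\sigma$.
\item Solve in $E$ the linear congruences $s\cdot g=\tau$, together with \eqref{Parity} if $\epsilon=-1$.
\item Return $(m,n_1,n_2,s,\sigma,\Delta)$, where $\Delta$ is the image of the set of solutions under $e\mapsto e\cdot r$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}
{\sc Input}: $n\in\N$. {\sc Output}: One group from each isomorphism class of two-generated groups of order $n$ with cyclic derived subgroup.
\begin{enumerate}
\item List the admissible $(m,n_1,n_2,s,\sigma,r)$ with $mn_1n_2=n$ and $r_1,r_2\le4m$.
\item Keep one of them for each value of $(m,n_1,n_2,s,\sigma,\Delta)$.
\item Return the corresponding groups of Theorem~\ref{B}.
\end{enumerate}
\end{algorithm}

\begin{example}\label{ExMany}
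Let $p$ be an odd prime and $m=pq_1q_2$, where $q_1,q_2$ are distinct primes congruent to $1$ modulo $p$. Let $T$ be the elementary abelian subgroup of $\U_m$ of order $p^2$. Take $n_1=n_2=p$, $s=(1,1)$ and any generating pair $r$ of $T$. These data are admissible, and \eqref{Explicit} gives
$$\Delta=\{(u_1,u_2)\in T^2:u_1u_2^{-1}=r_1r_2^{-1}\}.$$
We obtain exactly $p^2-1$ groups of order $p^3q_1q_2$. They have isomorphic Sylow subgroups, and $\rho(G)=T$ for all of them. None is metacyclic, as $T$ is not cyclic.
\end{example}

\begin{example}
Let $m\ge4$ be a power of $2$, and let $G$ be dihedral, quaternion or semidihedral of order $4m$. Take $y$ of order $2m$ and $x\notin\GEN y$ of least order, and let $y^x=y^{r_1}$ and $r_2=1$. Then $\epsilon=-1$, $n_1=n_2=2$, and we find:
$$\begin{array}{l|c|c|l}
 &\theta=\sigma&w&\Delta\subseteq\U_{2m}^2\\ \hline
\text{dihedral}&(0,0)&(0,0)&\{(-1,1),\ (m-1,m+1)\}\\
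\text{quaternion}&(1,0)&(0,0)&\{(-1,1),\ (m-1,m+1)\}\\
\text{semidihedral}&(0,0)&(1,0)&\{(m-1,1),\ (-1,m+1)\}
\end{array}$$
\end{example}

Our last example shows that cosets stop being sufficient at three generators, already when the direct product in Theorem~\ref{C} is replaced by a central product. This is why Theorem~\ref{D} uses invariants of another kind.

\begin{example}
Let $p$ be an odd prime and
$$P=\GEN{x,y,z\mid x^p=y^p=z^{p^2}=[x,z]=[y,z]=1,\ [y,x]=z^p}.$$
The subgroups $\GEN{x,y}=\{g\in P:g^p=1\}$ and $\GEN z=Z(P)$ are characteristic. So the automorphisms of $P$ induce on $P/P'$ exactly the matrices $\diag(h,\det h)$ with $h\in\GL_2(\F_p)$.

Let $m=pq_1q_2q_3$, for distinct primes $q_i\equiv1\bmod p$, and let $u_1,u_2,u_3\in\U_m$ be independent elements of order $p$. For $0<j<p$ define $\rho_j:P\to\U_m$ by $(x,y,z)\mapsto(u_1,u_2,u_3^j)$. Let $G_j=C\rtimes P$, where $C$ is cyclic of order $m/p$ and $P$ acts through $\rho_j$. Then $G_j'$ is cyclic of order $m$, $\bar G_j=P$, and the groups $Z_d$ do not depend on $j$. By Lemma~\ref{Reduction}(2), the $G_j$ are pairwise non-isomorphic.

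Nevertheless, the smallest coset in $\Hom(P,\U_m)$ containing all the maps $\rho_j\circ f$, for $f$ an automorphism of $P$, is the same for every $j$. To see this, suppose that $\lambda(h)+a\det h+b$ vanishes on $\GL_2(\F_p)$, with $\lambda$ linear. Replacing $h$ by $-h$ gives $\lambda=0$, and then $a=b=0$. So the pairs $(h,\det h)$ affinely span $M_2(\F_p)\times\F_p$. Hence the coset consists of all the homomorphisms sending $x$ and $y$ into $\GEN{u_1,u_2}$ and $z$ into $\GEN{u_3}$.
\end{example}

\end{document}
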